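\documentclass{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}

\newtheorem*{thm3}{Theorem}
\newtheorem{thm2}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\Sym}{Sym}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Fil}{\mathrm{F}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tF}{\widetilde{F}}

\begin{document}

\title[A short proof of the Fourier decomposition]{A short proof of the
  Fourier decomposition for certain hyperk\"ahler fourfolds}
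\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Shen and Vial showed that a lift of the Beauville--Bogomolov class
  induces a Fourier decomposition of the Chow ring of the Hilbert
  square of a K3 surface, and of the variety of lines on a very general
  cubic fourfold. We derive their theorem from one vanishing statement,
  which says that the lift obeys modulo rational equivalence the degree
  count that it obeys in cohomology. For the variety of lines, this
  statement is a change of variables along Voisin's rational self-map.
  The proof applies to every smooth cubic fourfold and yields a
  multiplicative Chow--K\"unneth decomposition.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{A. Abelian varieties}
The Fourier transform splits the Chow ring of an abelian variety
\cite{beauville1}, and even its Chow motive \cite{dm}. The mechanism is
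a change of variables. Multiplication by $n$ on one factor rescales the
Poincar\'e class by $n$, and it rescales push-forward along that factor
by $n^{2d}$, where $d$ is the dimension. A product of $k$ Poincar\'e
classes therefore pushes forward to zero unless $k=2d$. We will carry
this argument over to the variety of lines on a cubic fourfold.

\subsection*{B. K3 surfaces}
For K3 surfaces, and for their Hilbert squares, the following result
takes the place of a change of variables.

\begin{thm3}[Beauville--Voisin {\cite[Theorem 1 and Proposition 3.2]{bv}}]
  A projective K3 surface $S$ has a point $\oo$ such that
  $c_2(S)=24\,\oo$ and such that the small diagonal of $S^3$ satisfies
  \begin{equation}\label{eq bv}
    \Delta_{123}=\Delta_{12}\oo_3+\Delta_{13}\oo_2+\Delta_{23}\oo_1
    -\oo_1\oo_2-\oo_1\oo_3-\oo_2\oo_3 \quad\text{in } \CH^4(S^3).
  \end{equation}
\end{thm3}

\noindent Here and below, Chow groups have rational coefficients, and
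subscripts indicate pull-back from the corresponding factors of a
product.

\subsection*{C. Hyperk\"ahler varieties of $\mathrm{K3}^{[2]}$-type}
Let $F$ be such a variety. The inverse of its Beauville--Bogomolov form
$(-,-)$ is a class $\fB\in\HH^2(F,\Q)^{\otimes2}\subset\HH^4(F\times F,\Q)$.
Given a cycle $L\in\CH^2(F\times F)$ of class $\fB$, write
$l\in\CH^2(F)$ for its restriction to the diagonal and put
\[
  \FF:=(e^L)_*,\qquad
  \CH^i(F)_s:=\{\sigma\in\CH^i(F):\FF(\sigma)\in\CH^{4-i+s}(F)\}.
\]
Shen and Vial \cite{sv} consider the four relations
\begin{gather}
  L^2=2\Delta_F-\tfrac{2}{25}(l_1+l_2)L
  -\tfrac{1}{575}(2l_1^2-23l_1l_2+2l_2^2),\label{eq quad}\\
  L_*l^2=0,\label{eq h1}\\
  L_*(l\cdot L_*\sigma)=25\,L_*\sigma
  \quad\text{for }\sigma\in\CH^4(F),\label{eq h2}\\
  (L^2)_*(l\cdot(L^2)_*\sigma)=0
  \quad\text{for }\sigma\in\CH^2(F).\label{eq h3}
\end{gather}
The first of these says that $\Delta_F$ is the sum of the five
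correspondences
\begin{equation}\label{eq pi}
  \pi^0:=\frac{l_1^2}{575},\quad \pi^2:=\frac{l_1L}{25},\quad
  \pi^4:=\frac{L^2}{2}-\frac{l_1l_2}{50},\quad
  \pi^6:=\frac{l_2L}{25},\quad \pi^8:=\frac{l_2^2}{575}.
\end{equation}
The main result of \cite{sv} consists of its Theorems 1, 2 and 3. We
prove all three, the last one in a stronger form.

\begin{thm2}\label{thm relations}
  Let $F$ be the Hilbert square $S^{[2]}$ of a projective K3 surface or
  the variety of lines on a smooth cubic fourfold. The cycle $L$ defined
  in \eqref{eq L} has class $\fB$ and satisfies
  \eqref{eq quad}--\eqref{eq h3}.
\end{thm2}

\begin{thm2}\label{thm splitting}
  Let $F$ be any hyperk\"ahler variety of $\mathrm{K3}^{[2]}$-type, with
  a cycle $L$ of class $\fB$ satisfying \eqref{eq quad}--\eqref{eq h3}.
  Then
  \begin{equation}\label{eq splitting}
    \CH^i(F)=\bigoplus_{0\le s\le i,\ s\ \mathrm{even}}\CH^i(F)_s,
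    \qquad \CH^i(F)_s=\pi^{2i-s}_*\CH^i(F),
  \end{equation}
  and $\FF$ is a bijection that carries $\CH^i(F)_s$ onto
  $\CH^{4-i+s}(F)_s$. The filtration of $\CH^i(F)$ defined by
  $\Fil^0:=\CH^i(F)$ and
  $\Fil^{2k+1}=\Fil^{2k+2}:=\Fil^{2k}\cap\ker(L^{4-i+k})_*$ is given by
  $\Fil^r=\bigoplus_{s\ge r}\CH^i(F)_s$.
\end{thm2}

\begin{thm2}\label{thm mult}
  Let $F$ and $L$ be as in Theorem \ref{thm relations}. Any two summands
  in \eqref{eq splitting} satisfy
  \[
    \CH^i(F)_s\cdot\CH^j(F)_r\subseteq\CH^{i+j}(F)_{r+s},
  \]
  with equality unless the right-hand side is $\CH^2(F)_0$ or
  $\CH^3(F)_2$. Moreover, \eqref{eq pi} is a multiplicative
  Chow--K\"unneth decomposition: the $\pi^{2a}$ are orthogonal
  idempotents that lift the K\"unneth projectors, and
  $\pi^{2k}\circ\Delta_{123}\circ(\pi^{2a}\otimes\pi^{2b})=0$ for
  $k\ne a+b$.
\end{thm2}

In \cite[Theorem 3]{sv} the cubic is assumed to be very general, and a
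multiplicative Chow--K\"unneth decomposition is obtained only for
$S^{[2]}$.

\subsection*{D. A vanishing theorem}
Let $D\in\CH^1(F)$ be half the divisor of non-reduced subschemes if
$F=S^{[2]}$, and the Pl\"ucker class if $F$ is a variety of lines. Number
the factors of $F\times F^n$ from $0$ to $n$, and let $\int_F$ denote
push-forward along the factor $0$.

\begin{thm2}\label{thm vanishing}
  Let $F$ and $L$ be as in Theorem \ref{thm relations}, and let
  $a,b,n\geq0$. If $a+2b+n\neq4$, then
  \[
    \int_F D_0^a\,l_0^b\,L_{01}\cdots L_{0n}=0\quad\text{in }\CH^*(F^n).
  \]
\end{thm2}

In cohomology this holds for degree reasons. Modulo rational
equivalence, it follows for $S^{[2]}$ by expanding a product and using
\eqref{eq bv}. For the variety of lines, Voisin's self-map has degree
$16$ and multiplies the primitive part of $L$ by $-2$, and the point is
that $(-2)^n\neq16$ for $n\neq4$. Since \eqref{eq quad} writes the
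diagonal as a polynomial in $L$, $l_1$ and $l_2$, Theorem
\ref{thm vanishing} reduces multiplicativity to counting factors.

\subsection*{E. Earlier work}
The cycle $L$, the correspondences \eqref{eq pi}, and the use of
\eqref{eq bv} and of Voisin's map all come from \cite{sv}. So does the
observation that multiplicativity would follow if the cohomological
relations satisfied by $L$ on the powers of $F$ held modulo rational
equivalence \cite[Theorem 5]{sv}. Sections \ref{sec coh} and
\ref{sec groups} below are a condensed rearrangement of
\cite[\S\S1--2]{sv}, and identity \eqref{eq A} is a form of the two
lifting lemmas of that memoir. Proposition \ref{prop I2} is a weak form
of an identity due to Voisin \cite[Proposition 3.3]{voisin2} for cubics
and to Shen--Vial for $S^{[2]}$, and we follow Voisin's method. The
self-map was constructed in \cite{voisin3}, and the numbers $16$, $-2$
and $7$ attached to it can be found in \cite{voisin3,av,amerik}. Its
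action on primitive divisors is used in \cite{voisin2}.

Other proofs of multiplicativity for Hilbert schemes, valid for all
$S^{[n]}$, were given by Vial \cite{vial} and, by means of Nakajima
operators, by Negu\c{t}--Oberdieck--Yin \cite{noy}. For the variety of
lines, Fu, Laterveer, Vial and Shen \cite{flv} proved the Franchetta
property for $F\times F$. This gives \eqref{eq h1}--\eqref{eq h3} and
shows that \eqref{eq pi} is a Chow--K\"unneth decomposition. They also
proved $\CH^1(F)\cdot\CH^2(F)_0\subseteq\CH^3(F)_0$ for all smooth
cubics. The inclusion $\CH^2(F)_0\cdot\CH^2(F)_0\subseteq\CH^4(F)_0$ for
all smooth cubics is recorded as open in \cite[\S1.4]{kretschmer}, and we
know of no later proof.

What is new here is Theorem \ref{thm vanishing} and the way it is used.
Shen and Vial let Voisin's map act on $\CH^*(F)$, where it is not a ring
homomorphism. We instead pull back the correspondence itself to a
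resolution of the map, and take all products there. As a result we do
not need the class of the graph of the map, its eigenspaces, or the
geometry of triangles and secant lines. Nor do we need Voisin's
injectivity theorem \cite{voisin2}, the Franchetta property, Nakajima
operators, or Chow--K\"unneth decompositions of blow-ups.

\subsection*{Outline}
Sections \ref{sec coh} and \ref{sec groups} are formal and prove Theorem
\ref{thm splitting}. Section \ref{sec I} introduces $L$. Theorem
\ref{thm vanishing} is proved in Section \ref{sec hilb} for $S^{[2]}$ and
in Section \ref{sec cubic} for the variety of lines. Sections
\ref{sec quad} and \ref{sec mult} deduce Theorems \ref{thm relations} and
\ref{thm mult} for both varieties at once.

\subsection*{Conventions}
Varieties are defined over $\C$, and $\langle-\rangle$ denotes
$\Q$-linear span. We use intersection theory as in \cite{fulton}. The
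other results we quote are the Beauville--Voisin theorem above, the
classical description of $\HH^*(F,\Q)$ recalled in Sections
\ref{sec coh} and \ref{sec I}, and, in Section \ref{sec cubic}, a
dimension bound of Clemens--Griffiths and the specialization of rational
equivalence. No result of \cite{sv} is assumed.

\section{The cohomological Fourier transform}\label{sec coh}

This section checks \eqref{eq quad} in cohomology. Let $F$ be of
$\mathrm{K3}^{[2]}$-type. Then $F$ has no odd cohomology, $b_2(F)=23$,
cup-product identifies $\Sym^2\HH^2(F,\Q)$ with $\HH^4(F,\Q)$, and
\begin{equation}\label{eq fujiki}
  \int_F xyzw=(x,y)(z,w)+(x,z)(y,w)+(x,w)(y,z)
\end{equation}
for classes of degree $2$; see \cite{beauville0,bogomolov,fujiki}. In
particular $\CH^1(F)$ injects into cohomology. In an orthonormal basis
$(u_i)$ of $\HH^2(F,\C)$ we have $\fB=\sum u_i\otimes u_i$, and its
restriction to the diagonal is $\fb=\sum u_i^2$. From \eqref{eq fujiki}
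we get
\begin{equation}\label{eq coh}
  \int_F\fb xy=25(x,y),\quad \int_F\fb^2=575,\quad
  \fB_*(\fb x)=25x,\quad (\fB^2)_*(xy)=2xy+(x,y)\fb.
\end{equation}

\begin{lem}\label{lem kunneth}
  If $[L]=\fB$, then $[\pi^{2a}]$ is the K\"unneth projector onto
  $\HH^{2a}(F,\Q)$.
\end{lem}
\begin{proof}
  This class lies in $\HH^{8-2a}\otimes\HH^{2a}$. By \eqref{eq coh} it
  acts as the identity on $\HH^{2a}$ for $a=0,1,2$. The cases $a=3,4$
  follow by transposition.
\end{proof}

\section{The Fourier transform on the Chow groups}\label{sec groups}

We prove Theorem \ref{thm splitting} by tabulating the operators
$\Phi_k:=(L^k)_*:\CH^i(F)\to\CH^{i+2k-4}(F)$. Note that $\Phi_0$ is the
degree map and that $\Phi_k=0$ for $k>4$. Multiplying \eqref{eq quad} by
$L^k$ gives the recursion
\begin{equation}\label{eq rec}
  \Phi_{k+2}\sigma=2l^k\sigma
  -\tfrac{2}{25}\big(\Phi_{k+1}(l\sigma)+l\,\Phi_{k+1}\sigma\big)
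  -\tfrac{2}{575}\big(\Phi_k(l^2\sigma)+l^2\Phi_k\sigma\big)
  +\tfrac1{25}\,l\,\Phi_k(l\sigma).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm splitting}]
  Since $\fB\in\HH^2\otimes\HH^2$, the operator $\Phi_1$ vanishes in
  codimension $\le2$, and $L_*\CH^4(F)$ is homologically trivial. By
  \eqref{eq coh}, $\Phi_1(lv)=25v$ for every divisor $v$. The image of
  $\Phi_1$ is thus
  \[
    V:=\CH^1(F)\oplus L_*\CH^4(F),
  \]
  and by \eqref{eq h2} the identity $\Phi_1(lv)=25v$ holds for all
  $v\in V$. Define $\theta:\CH^*(F)\to\Q^3\oplus V\oplus V$ by
  \[
    \theta(\sigma):=\big(\Phi_0(l^2\sigma),\,\Phi_0(l\sigma),\,
    \Phi_0\sigma,\,\Phi_1(l\sigma),\,\Phi_1\sigma\big).
  \]
  For $x,y,z\in\Q$ and $v,w\in V$, these remarks and \eqref{eq h1} give
  \[
    \theta(x+yl+zl^2+v+lw)=(575x,\,575y,\,575z,\,25v,\,25w).
  \]
  Setting $N:=\ker\theta$, we find that $\CH^*(F)$ is the direct sum of
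  the graded subspaces
  \begin{equation}\label{eq pieces}
    A_0:=\langle1\rangle,\quad A_1:=V,\quad A_2:=\langle l\rangle\oplus N,
    \quad A_3:=lV,\quad A_4:=\langle l^2\rangle.
  \end{equation}
  In particular $N$ lies in codimension $\geq2$, so that $l^2N=0$ and
  $lN\subseteq N$. By \eqref{eq rec}, $\Phi_2=2$ on $N$. Hence
  \eqref{eq h3} gives $4l\nu=0$ for $\nu\in N\cap\CH^2(F)$, that is,
  $lN=0$.

  We now know the first two rows of the following table, where $v\in V$
  and $\nu\in N$. The others are obtained in turn from \eqref{eq rec}.
  \[
    \begin{array}{c|cccccc}
      &1&v&l&\nu&lv&l^2\\ \hline
      \Phi_0&0&0&0&0&0&575\\
      \Phi_1&0&0&0&0&25v&0\\
      \Phi_2&0&0&25l&2\nu&0&0\\
      \Phi_3&0&3lv&0&0&0&0\\
      \Phi_4&3l^2&0&0&0&0&0
    \end{array}
  \]
  The table shows that $\pi^{2a}_*$ is the projector onto $A_a$, that
  $\Phi_k$ kills $A_a$ for $k\neq4-a$, and that
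  $\Phi_{4-a}:A_a\to A_{4-a}$ is bijective. Thus $\FF=\sum\Phi_k/k!$
  maps $A_a\cap\CH^i(F)$ bijectively onto
  $A_{4-a}\cap\CH^{i+4-2a}(F)$. Distinct values of $a$ give distinct
  codimensions, so
  \[
    \CH^i(F)_{2i-2a}=A_a\cap\CH^i(F).
  \]
  As $A_a$ lies in codimensions $a\le i\le 2a$, we obtain
  \eqref{eq splitting} and the assertion about $\FF$. Finally,
  $\Phi_{4-i+k}$ is injective on $\CH^i(F)_{2k}$ and kills the other
  summands of $\CH^i(F)$. This determines $\Fil^\bullet$.
\end{proof}

\section{The incidence correspondence and the cycle $L$}\label{sec I}

From now on $F$ is one of the varieties of Theorem \ref{thm relations}.
It parametrizes subschemes of a variety $Y$, with smooth universal family
$P\subset F\times Y$ and projections $p:P\to F$ and $q:P\to Y$. In this
section we define $L$, describe the square of the incidence
correspondence, and reduce Theorem \ref{thm vanishing} to two identities.

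\subsection{The cycle $L$}
We fix the following notation in the two cases.

\smallskip\noindent\emph{The K3 case.} Here $Y=S$, and
$\rho:P\to S\times S$ is the blow-up of the diagonal, with exceptional
divisor $E$. The map $q$ is $\rho$ followed by the first projection, and
$p$ is a double cover ramified along $E$. Let $\delta\in\CH^1(F)$ be the
class with $p^*\delta=E$, and let $S_\oo:=p_*q^*\oo$. Put
\[
  D:=\delta,\qquad \gamma:=\delta^2+2S_\oo,\qquad
  \varpi:=\Delta_S-\oo_1-\oo_2.
\]

\noindent\emph{The cubic case.} Here $Y=X$ is a smooth cubic fourfold,
with inclusion $\iota:X\to\PP^5$ and hyperplane class $h$. We have
$P=\PP(\sE)$, where $\sE$ is the tautological rank-$2$ subbundle on $F$.
Put
\[
  D:=g=-c_1(\sE),\qquad \gamma:=c_2(\sE),\qquad
  \varpi:=\tfrac13\textstyle\sum_{j=0}^4h_1^jh_2^{4-j}-\Delta_X.
\]

In both cases we set $I:=(p\times p)_*(q\times q)^*\Delta_Y$ and
\begin{equation}\label{eq L}
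  M:=(p\times p)_*(q\times q)^*\varpi,\qquad L:=M+\frac{D_1D_2}{(D,D)}.
\end{equation}
These cycles are symmetric. By Beauville \cite{beauville0},
$(\delta,\delta)=-2$ and $p_*q^*$ is an isometry from $\HH^2(S,\Q)$ onto
$\delta^\perp$. By Beauville--Donagi \cite{bd}, $(g,g)=6$ and $p_*q^*$ is
an isometry onto $g^\perp$ from $\HH^4(X,\Q)_{\mathrm{prim}}$, endowed
with the negative of the intersection form. In each case $[\varpi]$ is
the inverse of the form on the source. Hence $[M]$ is the inverse of the
form on $D^\perp$, and $[L]=\fB$. Expanding \eqref{eq L} gives,
respectively,
\[
  L=I-2(S_\oo)_1-2(S_\oo)_2-\tfrac12\delta_1\delta_2
  \qquad\text{and}\qquad
  L=\tfrac13\big(g_1^2+\tfrac32g_1g_2+g_2^2-\gamma_1-\gamma_2\big)-I,
\]
which are the cycles used in \cite{sv}.

\subsection{The self-intersection of $I$}
Let $B=\bigoplus B^k\subset\CH^*(F)$ be the subalgebra generated by $D$
and $\gamma$, and let $C\subset\CH^*(Y)$ be the subalgebra generated by
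$\oo$, respectively by $h$. We write $B\boxtimes B$ and $C\boxtimes C$
for the spans of the exterior products. Let $\sT_p:=\sT_P-p^*\sT_F$ be
the virtual relative tangent bundle.

\begin{lem}\label{lem taut}
  The following statements hold.
  \begin{enumerate}[(i)]
  \item We have $p_*q^*C\subseteq B$. In particular $I\equiv\pm M$
    modulo $B\boxtimes B$.
  \item If $z\in C$ has positive codimension, then
    $\Delta_Y\cdot z_1\in C\boxtimes C$.
  \item The Chern classes of $q^*\sT_Y$ and $\sT_p$ are polynomials in
    $p^*D$ with coefficients in $q^*C$.
  \item We have $B^2=\langle D^2,\gamma\rangle=\langle D^2,l\rangle$, and
    this space injects into cohomology.
  \end{enumerate}
\end{lem}
\begin{proof}
  In the K3 case, (i) and (ii) are clear. For (iii), we have
  $c(\sT_S)=1+24\,\oo$, and the cokernel of $\sT_P\to p^*\sT_F$ is
  $\mathcal O_E(2E)$, so that $c(\sT_p)=(1+E)/(1+2E)$. In the cubic case,
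  (i) follows from the projective bundle relation
  \begin{equation}\label{eq proj}
    p^*\gamma=q^*h\cdot(p^*g-q^*h).
  \end{equation}
  Statement (ii) follows from
  $3h_1\Delta_X=(\iota\times\iota)^*\Delta_{\PP^5}=\sum h_1^jh_2^{5-j}$,
  and (iii) follows from $c(\sT_X)=(1+h)^6/(1+3h)$ and
  $c(\sT_p)=1+2q^*h-p^*g$.

  The cycle $I$ is the push-forward of $P_{13}\cdot P_{23}$ from
  $F\times F\times Y$. Its restriction to the diagonal is therefore the
  push-forward to $F$ of $P\cdot P$, that is, of the top Chern class of
  the normal bundle of $P$ in $F\times Y$. This bundle has class
  $q^*\sT_Y-\sT_p$, so (i) and (iii) give $l\in B^2$. Statement (iv)
  follows, because $[D]^2$ and $\fb$ are tensors of ranks $1$ and $23$
  in $\Sym^2\HH^2(F,\Q)$.
\end{proof}

\begin{prop}\label{prop I2}
  We have
  $I^2\in\langle\Delta_F,\,ID_1^2,\,ID_1D_2,\,ID_2^2\rangle+B\boxtimes B$.
\end{prop}
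\begin{proof}
  We first check that $J:=P\times_YP$ has the expected dimension $6$. In
  the K3 case, all fibers of $q$ are surfaces. In the cubic case, the
  lines through a point $x$ are parametrized by the common zeros of a
  quadric and a cubic in $\PP^3$, and they lie in the tangent hyperplane
  section at $x$. The fibers of $q$ thus have dimension $1$ or $2$. As
  $P$ is irreducible of dimension $5$, those of dimension $2$ lie over a
  set of dimension $\le2$. In both cases, then, $\dim J\le6$. So $J$ is a
  local complete intersection in $P\times P$, of class
  $(q\times q)^*\Delta_Y$, and its normal bundle is the pull-back of
  $\sT_Y$.

  Let $J^\circ\subset J$ be the preimage of
  $\Omega:=(F\times F)\smallsetminus\Delta_F$. The scheme-theoretic
  intersection of two distinct lines, or of two distinct subschemes of
  length $2$, is empty or a reduced point. The proper map
  $J^\circ\to\Omega$ is therefore a closed embedding. It is regular, and
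  computing the virtual tangent bundle of $J^\circ$ from its two
  embeddings \cite[B.7.6]{fulton} shows that its normal bundle
  $\mathscr N$ has class $\sT_Y-(\sT_p)_1-(\sT_p)_2$. By the
  self-intersection formula, $I^2|_\Omega$ is the push-forward of
  $c_2(\mathscr N)\cap[J^\circ]$.

  By Lemma \ref{lem taut}(iii), $c_2(\mathscr N)$ is a combination of
  monomials $D_1^aD_2^bz$ with $z\in C$ homogeneous. Such a monomial
  contributes the restriction to $\Omega$ of
  $D_1^aD_2^b\cdot(p\times p)_*(q\times q)^*(\Delta_Y\cdot z_1)$. This is
  $ID_1^aD_2^b$ if $z=1$, and it lies in $B\boxtimes B$ if $z$ has
  positive codimension, by Lemma \ref{lem taut}(i) and (ii). We conclude
  with the localization sequence.
\end{proof}

\subsection{A reduction}
Fix $n\ge1$. We treat $F^n$ as a space of parameters: morphisms are
tacitly multiplied by $\id_{F^n}$, and $\int$ denotes push-forward to
$F^n$. For $1\le j\le n$, let $\alpha_j\in\CH^*(Y\times F^n)$ be the
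pull-back of $(\id\times p)_*(\id\times q)^*\varpi\in\CH^*(Y\times F)$
along the $j$-th projection $F^n\to F$. Put
\[
  v_j:=p_*q^*\alpha_j=M_{0j}\in\CH^2(F\times F^n).
\]
In the next two sections we show, for all $n\geq1$ and $a\ge0$, that
\begin{gather}
  \gamma\cdot v_j=0,\label{eq A}\\
  \int_FD^av_1\cdots v_n=0\quad\text{if }a+n\neq4.\label{eq B}
\end{gather}
These identities imply Theorem \ref{thm vanishing}. Indeed, by
\eqref{eq L} and Lemma \ref{lem taut}(iv), its integrand is a combination,
with coefficients pulled back from $F^n$, of terms
$D^{a'}\gamma^{b'}\prod_{j\in K}v_j$ with $a'+2b'+|K|=a+2b+n\ne4$. If $K$
is empty, such a term integrates to zero for dimension reasons. Otherwise
\eqref{eq A} applies if $b'>0$, and \eqref{eq B} applies if $b'=0$.

\section{The Hilbert scheme $S^{[2]}$}\label{sec hilb}

In the K3 case both identities become computations on $S\times S$.

\begin{prop}
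  Identities \eqref{eq A} and \eqref{eq B} hold for $F=S^{[2]}$.
\end{prop}
\begin{proof}
  The cycle $\varpi$ restricts to zero on $\oo\times S$ and pushes
  forward to zero on the second factor. Hence $\oo\cdot\alpha_j=0$ and
  $\int_S\alpha_j=0$. Denote by $x'$ and $x''$ the pull-backs of a class
  $x$ along the two projections $S\times S\to S$. Letting \eqref{eq bv}
  act on $\alpha_j$ through the third factor gives
  \begin{equation}\label{eq delta alpha}
    \Delta_S\cdot\alpha_j'=\Delta_S\cdot\alpha_j''
    =\alpha_j'\oo''+\oo'\alpha_j''.
  \end{equation}
  Multiplying by $\alpha_i''$ and pushing forward along the second
  factor, we get $\alpha_i\alpha_j=\oo\cdot\int_S\alpha_i\alpha_j$. Any
  product of three of the $\alpha_j$ is therefore zero. In summary,
  \begin{equation}\label{eq moments S}
    \int_S\oo^k\prod_{j\in K}\alpha_j=0\quad\text{unless }2k+|K|=2.
  \end{equation}

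  We have $p^*v_j=\rho^*(\alpha_j'+\alpha_j'')$ and
  $p^*S_\oo=\rho^*(\oo'+\oo'')$. Since $c_1(S)=0$, the blow-up formula
  \cite[Proposition 6.7(a)]{fulton} reads $\rho^*\Delta_S=-E^2$. By
  \eqref{eq delta alpha},
  \[
    p^*(\gamma v_j)
    =\rho^*\big((2\oo'+2\oo''-\Delta_S)(\alpha_j'+\alpha_j'')\big)=0,
  \]
  which proves \eqref{eq A}. Now write $a=2k+e$ with $e\in\{0,1\}$. By
  \eqref{eq A} we may replace $\delta^2$ with $-2S_\oo$ in \eqref{eq B},
  and we find
  \[
    2\int_F\delta^av_1\cdots v_n=(-2)^k\int_{S\times S}
    \rho_*(E^e)\,(\oo'+\oo'')^k\prod_{j=1}^n(\alpha_j'+\alpha_j'').
  \]
  If $e=1$, this vanishes because $\rho_*E=0$. If $e=0$, it expands into
  products of two integrals of the form \eqref{eq moments S}, and so it
  vanishes unless $2k+n=4$.
\end{proof}

\section{The variety of lines on a cubic fourfold}\label{sec cubic}

In the cubic case we change variables along Voisin's map. If $H$ is the
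hyperplane class of $\PP^5$, then
$(\iota\times\id)_*\Delta_X=\sum_{j=0}^4H^{j+1}\times h^{4-j}$ and
$\iota_*h^j=3H^{j+1}$. Hence $(\iota\times\id)_*\varpi=0$, and
\begin{equation}\label{eq prim}
  \iota_*\alpha_j=0.
\end{equation}
It follows that $3h\alpha_j=\iota^*\iota_*\alpha_j=0$. By \eqref{eq proj}
we get $p^*\gamma\cdot q^*\alpha_j=0$, and applying $p_*$ proves
\eqref{eq A}.

\begin{lem}\label{lem voisin}
  Assume that $X$ contains no plane. There exist a smooth projective
  variety $\tF$, a birational morphism $\tau:\tF\to F$ and a morphism
  $\varphi:\tF\to F$ such that
  \[
    \tau_*\varphi^*g=7g\qquad\text{and}\qquad
    \varphi^*v_j=-2\,\tau^*v_j\quad\text{in }\CH^2(\tF\times F^n).
  \]
\end{lem}
\begin{proof}
  Let $f$ be an equation of $X$. Consider the map
  \[
    \mathcal O_F^{\oplus6}/\sE\longrightarrow\Sym^2\sE^\vee,\qquad
    w\longmapsto(\partial_wf)|_{\sE},
  \]
  and the open set $U\subset F$ on which it is surjective. The complement
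  of $U$ consists of the lines of second type, and it has dimension at
  most $2$ by Clemens--Griffiths \cite[Corollary 7.6]{cg}. On $U$ the
  kernel is a line bundle $\sK=\sW/\sE$, where
  $\sW\subset\mathcal O_U^{\oplus6}$ has rank $3$, and
  $c_1(\sK)=g-3g=-2g$. By construction $f|_\sW$ vanishes to order two
  along $\sE$. Thus $f|_{\sW}=t^2\lambda$, where $t:\sW\to\sK$ is the
  quotient map and $\lambda:\sW\to\sK^{-2}$ is linear. As $X$ contains no
  plane, $\lambda$ is surjective. Its kernel is a family of lines on $X$,
  and this defines Voisin's map $\varphi:U\to F$. On $U$ we have
  \[
    \varphi^*g=-c_1(\ker\lambda)=-c_1(\sE)-3c_1(\sK)=7g.
  \]
  Choose a smooth projective compactification $\tF$ of $U$ to which the
  inclusion $\tau:U\to F$, the morphism $\varphi$ and the subbundle $\sW$
  all extend. Since $F\smallsetminus U$ has codimension at least $2$, we
  get $\tau_*\varphi^*g=7g$.

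  The cubic $f$ vanishes on no fiber of the plane bundle
  $\PP(\sW)\subset\tF\times\PP^5$. Every component of its divisor
  therefore dominates $\tF$, and so this divisor is
  $2\,\PP(\tau^*\sE)+\PP(\varphi^*\sE)$, as it is over $U$. In other
  words,
  \[
    (\id\times\iota)^*[\PP(\sW)]
    =2(\tau\times\id)^*[P]+(\varphi\times\id)^*[P]
    \quad\text{in }\CH^3(\tF\times X).
  \]
  Let both sides act on $\alpha_j$ as correspondences from $X$ to $\tF$.
  The left-hand side gives zero, by the projection formula and
  \eqref{eq prim}. The right-hand side gives
  $2\tau^*v_j+\varphi^*v_j$.
\end{proof}

\begin{prop}
  Identity \eqref{eq B} holds for every smooth cubic fourfold.
\end{prop}
\begin{proof}
  Assume first that $X$ contains no plane. Let $m=l-g^2/6$ be the
  restriction of $M$ to the diagonal. By \eqref{eq fujiki} and
  \eqref{eq coh} we have $\deg m^2=575-50+3\neq0$, while \eqref{eq A}
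  gives $\gamma m=0$. So $m\in\langle g^2,\gamma\rangle$ is not a
  multiple of $\gamma$, and $g^2\in\langle m,\gamma\rangle$. In view of
  \eqref{eq A}, it is enough to show that
  \[
    Z:=\int_Fg^em^kv_1\cdots v_n
  \]
  vanishes when $e\in\{0,1\}$ and $e+2k+n\neq4$.

  Since $M$ is symmetric, Lemma \ref{lem voisin} applied to each factor
  gives $(\varphi\times\varphi)^*M=4(\tau\times\tau)^*M$, whence
  $\varphi^*m=4\tau^*m$. Write $\varphi_*[\tF]=d\,[F]$. The projection
  formula, used first for $\varphi$ and then for $\tau$, yields
  \[
    d\,Z=\int_{\tF}\varphi^*(g^em^kv_1\cdots v_n)
    =(-2)^{2k+n}\int_{\tF}\varphi^*g^e\cdot\tau^*(m^kv_1\cdots v_n)
    =7^e(-2)^{2k+n}Z.
  \]
  This computation is also valid for $n=0$, and the case $Z=\deg m^2$
  shows that $d=16$. Hence $Z=0$ unless $e=0$ and $2k+n=4$.

  The cycle in \eqref{eq B} is the restriction to a fiber of a cycle on
  the $n$-th fiber power of the universal variety of lines over the space
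  of smooth cubics. In a smooth projective family over a smooth connected
  base, a cycle that vanishes on the very general fiber vanishes on every
  fiber \cite[Lemma 3.2]{voisinbook}. A general cubic contains no plane,
  since the planes of $\PP^5$ depend on $9$ parameters and each imposes
  $10$ conditions. The proposition follows.
\end{proof}

Theorem \ref{thm vanishing} is now proved in both cases.

\section{The Fourier decomposition for $F$}\label{sec quad}

This section proves Theorem \ref{thm relations}. Consider a monomial in
the classes $D_i$, $l_i$ and $L_{ij}=L_{ji}$ on a power of $F$. Its
\emph{weight} at the index $i$ is obtained by counting $1$ for each
factor $D_i$ or $L_{ij}$ and $2$ for each factor $l_i$. For example, the
monomials of $\pi^{2a}$ have weight $4-a$ at the first index and weight
$a$ at the second. Pulling back Theorem \ref{thm vanishing} along
diagonals and projections, and using the projection formula, we obtain:
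\begin{equation}\label{eq weight}
  \textstyle\int_F\ \text{kills every monomial whose weight at the index
    $0$ is not $4$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm relations}]
  The cycle $\Theta:=\sum_a\pi^{2a}-\Delta_F$ is homologically trivial by
  Lemma \ref{lem kunneth}, and \eqref{eq quad} asserts that it is zero.

  \smallskip\noindent\emph{Step 1: $\Theta$ lies in $B\boxtimes B$.}
  Modulo $B\boxtimes B$ we have $L\equiv M\equiv\pm I$, and
  $\gamma_1M=\gamma_2M=0$ by \eqref{eq A}. By Proposition \ref{prop I2}
  and Lemma \ref{lem taut}(iv), there are therefore rational numbers
  $x,x_j$ and a cycle $\beta\in B\boxtimes B$ with
  \[
    \Theta=x\Delta_F+\sum_{j=0}^2x_jMD_1^{2-j}D_2^j+\beta.
  \]
  Let $\omega$ be the symplectic form, so that
  $(\omega,\omega)=(\omega,D)=0$. For reasons of Hodge type, $\beta$
  kills $\omega^2$ and the classes $D^j\omega$. By \eqref{eq fujiki} we
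  have $\Theta_*\omega^2=x\,\omega^2$, so $x=0$. By \eqref{eq fujiki}
  again, $D^j\omega\neq0$ and $\Theta_*(D^j\omega)=x_j(D,D)\,D^j\omega$
  for $j=0,1,2$. Hence $x_j=0$ and $\Theta=\beta$.

  \smallskip\noindent\emph{Step 2: $\Theta=0$.} By Step 1 and the
  K\"unneth formula, it suffices to show that $B$ injects into
  cohomology. This is known in codimension $\le2$. Let $\sigma\in B^k$ be
  homologically trivial, with $k=3$ or $4$. Step 1 gives
  $\Theta_*\sigma=0$, so that $\sigma=\sum_a\pi^{2a}_*\sigma$. As
  $\sigma$ is a polynomial in $D$ and $l$, only the term $a=k$ survives
  by \eqref{eq weight}. If $k=4$, then
  $\sigma=\frac1{575}\deg(\sigma)\,l^2=0$. If $k=3$, then
  $\sigma=\frac1{25}\,l\cdot L_*\sigma=0$, because $L_*\sigma$ is a
  homologically trivial divisor.

  \smallskip\noindent\emph{Step 3: the remaining relations.} The cycles
  $\int_Fl_0^2L_{01}$ and $\int_FL_{10}^2\,l_0\,L_{02}^2$ have integrands
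  of weights $5$ and $6$, so they vanish. This gives \eqref{eq h1} and
  \eqref{eq h3}. The integrand of
  $\pi^{2a}\circ L=\int_FL_{10}\,\pi^{2a}_{02}$ has weight $5-a$, so
  $\pi^{2a}\circ L=0$ for $a\neq1$. By Step 2 we get $L=\pi^2\circ L$,
  which gives \eqref{eq h2}.
\end{proof}

\section{The Fourier decomposition is multiplicative}\label{sec mult}

Theorem \ref{thm splitting} now applies to $F$, and it remains to count
weights once more.

\begin{proof}[Proof of Theorem \ref{thm mult}]
  We have
  \[
    \pi^{2b}\circ\pi^{2a}=\int_F\pi^{2a}_{10}\,\pi^{2b}_{02}
    \qquad\text{and}\qquad
    \pi^{2k}\circ\Delta_{123}\circ(\pi^{2a}\otimes\pi^{2b})
    =\int_F\pi^{2a}_{10}\,\pi^{2b}_{20}\,\pi^{2k}_{03}.
  \]
  The integrands have weights $a+4-b$ and $a+b+4-k$. By
  \eqref{eq weight}, the first cycle vanishes for $a\ne b$ and the second
  for $k\neq a+b$. The $\pi^{2a}$ add up to $\Delta_F$ and lift the
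  K\"unneth projectors, so they form a multiplicative Chow--K\"unneth
  decomposition. The inclusions follow from \eqref{eq splitting}.

  We turn to the equalities. They are trivial if one factor is
  $\CH^0(F)$ or if $i+j>4$. By \eqref{eq pieces},
  \[
    \CH^2(F)_2=L_*\CH^4(F),\quad \CH^3(F)_0=l\cdot\CH^1(F),\quad
    \CH^4(F)_2=l\cdot\CH^2(F)_2,\quad \CH^4(F)_0=\langle l^2\rangle.
  \]
  Since $l\in\CH^2(F)_0$, this settles every product with a factor
  $\CH^2(F)_0$. Apart from the two excluded products
  $\CH^1(F)\cdot\CH^1(F)$ and $\CH^1(F)\cdot\CH^2(F)_2$, three remain.
  \begin{enumerate}[(i)]
  \item $\CH^1(F)\cdot\CH^3(F)_0=\CH^4(F)_0$, because
    $\deg(D\cdot lD)=25(D,D)\neq0$.
  \item $\CH^1(F)\cdot\CH^3(F)_2=\CH^4(F)_2$. Indeed, let
    $v\in\CH^2(F)_2=M_*\CH^4(F)$. Then $\gamma v=0$ by \eqref{eq A}, so
    $lv$ is a multiple of $D\cdot Dv$, and $Dv\in\CH^3(F)_2$.
  \item $\CH^2(F)_2\cdot\CH^2(F)_2=\CH^4(F)_4$. Indeed, for a point
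    $y\in F$, restriction to $\{y\}\times F$ is a ring homomorphism, so
    $(L^2)_*[y]=(L_*[y])^2$. If $\sigma=\sum n_i[y_i]$ lies in
    $\CH^4(F)_4$, then
    $2\sigma=(L^2)_*\sigma=\sum n_i(L_*[y_i])^2$.\qedhere
  \end{enumerate}
\end{proof}

\begin{thebibliography}{99}

\bibitem{amerik} E.~Amerik, \emph{A computation of invariants of a
    rational self-map}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{18}
  (2009).

\bibitem{av} E.~Amerik and C.~Voisin, \emph{Potential density of rational
    points on the variety of lines of a cubic fourfold}, Duke Math. J.
  \textbf{145} (2008).

\bibitem{beauville0} A.~Beauville, \emph{Vari\'et\'es k\"ahl\'eriennes
    dont la premi\`ere classe de Chern est nulle}, J. Differential Geom.
  \textbf{18} (1983).

\bibitem{beauville1} A.~Beauville, \emph{Sur l'anneau de Chow d'une
    vari\'et\'e ab\'elienne}, Math. Ann. \textbf{273} (1986).

\bibitem{bd} A.~Beauville and R.~Donagi, \emph{La vari\'et\'e des droites
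    d'une hypersurface cubique de dimension $4$}, C. R. Acad. Sci. Paris
  S\'er. I Math. \textbf{301} (1985).

\bibitem{bv} A.~Beauville and C.~Voisin, \emph{On the Chow ring of a K3
    surface}, J. Algebraic Geom. \textbf{13} (2004).

\bibitem{bogomolov} F.~Bogomolov, \emph{On the cohomology ring of a
    simple hyperk\"ahler manifold (on the results of Verbitsky)}, Geom.
  Funct. Anal. \textbf{6} (1996).

\bibitem{cg} C.~H.~Clemens and P.~Griffiths, \emph{The intermediate
    Jacobian of the cubic threefold}, Ann. of Math. (2) \textbf{95}
  (1972).

\bibitem{dm} C.~Deninger and J.~Murre, \emph{Motivic decomposition of
    abelian schemes and the Fourier transform}, J. Reine Angew. Math.
  \textbf{422} (1991).

\bibitem{flv} L.~Fu, R.~Laterveer and Ch.~Vial, \emph{The generalized
    Franchetta conjecture for some hyper-K\"ahler varieties}, with an
  appendix joint with M.~Shen, J. Math. Pures Appl. \textbf{130} (2019);
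  arXiv:1708.02919.

\bibitem{fujiki} A.~Fujiki, \emph{On the de Rham cohomology group of a
    compact K\"ahler symplectic manifold}, Adv. Stud. Pure Math.
  \textbf{10} (1987).

\bibitem{fulton} W.~Fulton, \emph{Intersection theory}, second edition,
  Springer, 1998.

\bibitem{kretschmer} A.~Kretschmer, \emph{The Chow ring of hyperk\"ahler
    varieties of $K3^{[2]}$-type via Lefschetz actions},
  arXiv:2010.13847.

\bibitem{noy} A.~Negu\c{t}, G.~Oberdieck and Q.~Yin, \emph{Motivic
    decompositions for the Hilbert scheme of points of a K3 surface},
  J. Reine Angew. Math. \textbf{778} (2021); arXiv:1912.09320.

\bibitem{sv} M.~Shen and Ch.~Vial, \emph{The Fourier transform for
    certain hyperk\"ahler fourfolds}, Mem. Amer. Math. Soc. \textbf{240}
  (2016), no.~1139; arXiv:1309.5965.

\bibitem{vial} Ch.~Vial, \emph{On the motive of some hyperK\"ahler
    varieties}, J. Reine Angew. Math. \textbf{725} (2017);
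  arXiv:1406.1073.

\bibitem{voisin3} C.~Voisin, \emph{Intrinsic pseudo-volume forms and
    $K$-correspondences}, The Fano Conference, Univ. Torino, 2004.

\bibitem{voisin2} C.~Voisin, \emph{On the Chow ring of certain algebraic
    hyper-K\"ahler manifolds}, Pure Appl. Math. Q. \textbf{4} (2008).

\bibitem{voisinbook} C.~Voisin, \emph{Chow rings, decomposition of the
    diagonal, and the topology of families}, Ann. of Math. Stud.
  \textbf{187}, Princeton University Press, 2014.

\end{thebibliography}

\end{document}
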